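\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Lone}{\mathrm{L}^1(\C)}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the local single ring theorem}
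\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=U\Sigma V^*$, where $\Sigma\ge0$ is a deterministic $N$ by $N$ matrix and $U,V$ are independent Haar unitary or Haar orthogonal matrices. Bao, Erd\H{o}s and Schnelli proved that inside the single ring the eigenvalues of $X$ follow a deterministic density down to the scale $N^{-1/2+\varepsilon}$, with the optimal error. We give a short proof of their theorem for both groups. It consists of bounding one positive and one negative moment of $|\det(X-w)|$, and it needs neither a local law for a Hermitian matrix nor a prior bound on the smallest singular value. The proof also replaces the factor $N^{\varepsilon}$ in the error by $\log N$, and it remains valid at the edges of the ring.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the eigenvalues $\lambda_1(X),\ldots,\lambda_N(X)$ of
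\begin{align}
X\equiv X_N=U\Sigma V^*\,.
\end{align}
Here $\Sigma\equiv\Sigma_N$ is a deterministic diagonal matrix with entries $\sigma_1\ge\cdots\ge\sigma_N\ge0$, and $U,V$ are independent and Haar distributed, either both on $U(N)$ or both on $O(N)$. All results below hold in both cases. We write $\mu_\Sigma\deq N^{-1}\sum_i\delta_{\sigma_i}$.

\begin{assumption}\label{ass}
There is a constant $S_+$ such that $\sigma_1\le S_+$ for all $N$.
\end{assumption}

Let $\mu_\sigma$ be a compactly supported probability measure on $[0,\infty)$ that is not a point mass. It determines two radii and a ring,
\begin{align}
r_\pm\deq\Big(\int x^{\pm2}\,\dd\mu_\sigma(x)\Big)^{\pm1/2}\,,\qquad \cR_\sigma\deq\{w\in\C: r_-<|w|<r_+\}\,,
\end{align}
with $r_-=0$ if the corresponding integral is infinite. The \emph{single ring theorem} \cite{GKZ} says that if $\mu_\Sigma$ tends to $\mu_\sigma$, then the empirical eigenvalue distribution of $X$ tends to a deterministic measure carried by the closure of $\cR_\sigma$.

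For finite $N$ the appropriate deterministic measure is defined as follows. Denote by $\mu^{\sym}$ the average of a measure $\mu$ on $\R$ and its reflection about the origin, and by $\boxplus$ the free additive convolution. Set
\begin{align}\label{defL}
\mu_{\Sigma,r}\deq\mu_\Sigma^{\sym}\boxplus\delta_r^{\sym}\,,\qquad L_\Sigma(w)\deq\int_\R\log|x|\,\dd\mu_{\Sigma,|w|}(x)\,,\qquad \rho_\Sigma\deq\frac1{2\pi}\Delta L_\Sigma\,,
\end{align}
where $\Delta$ is the distributional Laplacian on $\C$. By \cite{HL}, $\rho_\Sigma$ is a probability measure, namely the Brown measure of an $R$-diagonal operator whose modulus has distribution $\mu_\Sigma$.

\subsection{Local single ring law}

We recall a notation from \cite{EKY}.

\begin{defn}
For nonnegative random variables $\mathcal X,\mathcal Y$ depending on $N$, the relation $\mathcal X\prec\mathcal Y$ means that, given $\epsilon,D>0$, one has $\P(\mathcal X>N^\epsilon\mathcal Y)\le N^{-D}$ once $N$ exceeds some threshold. It is uniform in a parameter if the threshold does not depend on that parameter.
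\end{defn}

Our purpose is to give a new proof of the main theorem of \cite{BES}. Below, $\dd_{\mathrm L}$ is the L\'evy distance.

\begin{thm}[Local single ring theorem, \cite{BES}]\label{main}
Let Assumption~\ref{ass} hold and let $\mu_\sigma$ be as above. There is a $b_0>0$, depending on $\mu_\sigma$ only, with the following property. Suppose that $\dd_{\mathrm L}(\mu_\Sigma,\mu_\sigma)\le b_0$ for all large $N$. Fix $\tau>0$, $C_0>0$ and $\alpha\in(0,1/2)$, and put $f_{w_0}(w)\deq N^{2\alpha}f(N^\alpha(w-w_0))$. Then
\begin{align}\label{mainest}
\Big|\frac1N\sum_{i=1}^Nf_{w_0}(\lambda_i(X))-\int_{\cR_\sigma}f_{w_0}\,\dd\rho_\Sigma\Big|\prec N^{-1+2\alpha}\|\Delta f\|_{\Lone}\,,
\end{align}
uniformly in $w_0$ with $r_-+\tau\le|w_0|\le r_+-\tau$ and in smooth $f:\C\to\R$ with $f(z)=0$ for $|z|\ge C_0$.
\end{thm}

We obtain it from a non-asymptotic bound, in which no reference measure $\mu_\sigma$ appears.

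\begin{thm}\label{strong}
There is a numerical constant $C$ such that the following holds. Suppose that $N\ge8$ and
\begin{align}\label{gap}
\sigma_1\le N\,,\qquad\qquad\sigma_4-\sigma_{N-3}\ge N^{-1}\,.
\end{align}
Then for every smooth $\varphi:\C\to\R$ supported in $\{N^{-1}\le|w|\le N\}$ and every $s>0$,
\begin{align}\label{strongest}
\P\bigg(\Big|\frac1N\sum_{i=1}^N\varphi(\lambda_i(X))-\int_\C\varphi\,\dd\rho_\Sigma\Big|>\frac sN\|\Delta\varphi\|_{\Lone}\bigg)\le N^C\ee^{-s}\,.
\end{align}
\end{thm}

\begin{rem}
The choice $s=(C+D)\log N$ shows that the factor $N^\epsilon$ implicit in \eqref{mainest} can be replaced by a multiple of $\log N$. Note also that the support of $\varphi$ may meet the boundary circles of the ring, which are excluded in Theorem~\ref{main}.
\end{rem}

\subsection{Summary of previous results}

The single ring phenomenon was found by Feinberg and Zee \cite{FZ} and proved by Guionnet, Krishnapur and Zeitouni \cite{GKZ}. One of the hypotheses of \cite{GKZ} was a bound on the smallest singular value of $X-w$, which Rudelson and Vershynin \cite{RV} later established. Benaych-Georges \cite{BG} proved a local version on the scale $(\log N)^{-1/4}$, and Bao, Erd\H{o}s and Schnelli \cite{BES} reached the optimal scale. Ho and Zhong \cite{HZ} removed the remaining regularity hypothesis of \cite{GKZ} in the unitary case and treated additive deformations of $X$.

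These proofs follow Girko's hermitization \cite{Girko}: they study the singular values of $X-w$ through a resolvent and control the smallest one separately. In \cite{BES} this requires bounds on the subordination functions, a bootstrap for the entries of the resolvent of a $2N\times2N$ block matrix, a fluctuation averaging argument, and the theorem of \cite{RV}. We use none of these. In return, we do not obtain the local law for the block matrix, which is a further result of \cite{BES}.

The work closest to our method is that of Fyodorov and Khoruzhenko \cite{FK}. For the unitary group they computed $\E|\det(X-w)|^2$, and they observed that its exponential growth rate is, up to a factor of two, the potential of the Brown measure found in \cite{HL}. They also computed a regularized version of $\E|\det(X-w)|^{-2}$, showed that it diverges logarithmically as the regularization is removed, and asked when logarithm and expectation may be interchanged. Identity~\eqref{FKformula} below is theirs. What we add is a matching bound on a small negative moment, for both groups.

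The passage from pointwise tail bounds on the logarithm of a random analytic function to linear statistics of its zeros goes back to Offord \cite{Offord} and Sodin \cite{Sodin}. Tao and Vu \cite{TV} derived a local circular law from the concentration of the log-determinant. For matrices with independent entries, Han and Song \cite{HanSong} recently used the second moment of the determinant to obtain global laws.

\subsection{Notational conventions}

We write $A\lesssim B$ if $A\le N^CB$ for a numerical constant $C$. Thus $\lesssim$ ignores fixed powers of $N$, but not factors such as $2^N$. Vectors are in bold font, and $\|\cdot\|$ is the Euclidean norm or the operator norm. The transpose is denoted by $\top$. The adjugate of a matrix $M$, that is, its transposed matrix of cofactors, is $\adj M$. The symbol $\E_{\bs u}$ denotes the expectation over $\bs u$ alone.

\section{Preliminaries and main technical task}

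\subsection{Free additive convolution}

For a probability measure $\mu$ on $\R$ and $z$ in the upper half-plane $\C^+$, let $m_\mu(z)\deq\int(x-z)^{-1}\dd\mu(x)$ and $F_\mu(z)\deq-1/m_\mu(z)$. The following standard description of $\boxplus$ is the only result beyond textbook material that we need. It is used only to evaluate the deterministic function $L_\Sigma$.

\begin{thm}[\cite{BB,CG}]\label{subord}
Let $\mu_1,\mu_2$ be probability measures on $\R$. There is exactly one pair of analytic maps $\omega_1,\omega_2:\C^+\to\C^+$ with $\im\omega_j(z)\ge\im z$, with $\omega_j(\ii\eta)/(\ii\eta)\to1$ as $\eta\to\infty$, and with
\begin{align}\label{subeq}
F_{\mu_1}(\omega_2(z))=F_{\mu_2}(\omega_1(z))=\omega_1(z)+\omega_2(z)-z\,,\qquad z\in\C^+\,.
\end{align}
The common value in \eqref{subeq} is $F_{\mu_1\boxplus\mu_2}(z)$.
\end{thm}

\subsection{The potential $L_\Sigma$}

We use $L_\Sigma$ in a variational form, which covers the ring and both components of its complement at once.

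\begin{lem}\label{variational}
For every $w\ne0$,
\begin{align}\label{defD}
\ee^{2NL_\Sigma(w)}=\cD(w)\deq\max_{0\le p\le1}\prod_{i=1}^N\big(p\sigma_i^2+(1-p)|w|^2\big)\,.
\end{align}
\end{lem}

This is a reformulation of the known formula for the Fuglede--Kadison determinant of a shifted $R$-diagonal operator \cite{HL,HS}. For completeness we derive it from Theorem~\ref{subord} in Section~\ref{s.var}.

\subsection{Key technical input}

The main task is to show that the log-determinant stays within $O(\log N)$ of $NL_\Sigma(w)$.

\begin{thm}[Concentration of the log-determinant]\label{key}
Suppose that $N\ge8$, that \eqref{gap} holds and that $N^{-1}\le|w|\le N$. Then
\begin{align}\label{keyest}
Z(w)\deq\log|\det(X-w)|-NL_\Sigma(w)\qquad\text{satisfies}\qquad\E\,\ee^{|Z(w)|/4}\le N^C\,,
\end{align}
with a numerical constant $C$.
\end{thm}

\begin{rem}
In the orthogonal case some spread of the $\sigma_i$ is necessary. If $\Sigma=I$, then $\det(X-1)=0$ with probability $1/2$.
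\end{rem}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{strong}}

In this section we take Theorem~\ref{key} for granted.

\begin{proof}[Proof of Theorem~\ref{strong}]
We may assume that $\varphi\not\equiv0$. Since $\Delta\log|\cdot|=2\pi\delta_0$, the definition of $\rho_\Sigma$ gives
\begin{align}\label{green}
\frac1N\sum_{i=1}^N\varphi(\lambda_i(X))-\int_\C\varphi\,\dd\rho_\Sigma=\frac1{2\pi N}\int_\C\Delta\varphi(w)\,Z(w)\,\dd^2w\,.
\end{align}
Let $\nu$ be the probability measure with density $|\Delta\varphi|/\|\Delta\varphi\|_{\Lone}$. By Jensen's inequality and \eqref{keyest},
\begin{align*}
\E\exp\Big(\frac14\int|Z|\,\dd\nu\Big)\le\int\E\,\ee^{|Z(w)|/4}\,\dd\nu(w)\le N^C\,.
\end{align*}
On the event in \eqref{strongest} we have $\int|Z|\,\dd\nu>2\pi s\ge4s$, by \eqref{green}. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pick $x<x'$ in the support of $\mu_\sigma$ and set
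\begin{align*}
\delta\deq\frac{x'-x}5\,,\qquad b_0\deq\frac13\min\big\{\delta,\ \mu_\sigma([0,x+\delta]),\ \mu_\sigma((x'-\delta,\infty))\big\}>0\,.
\end{align*}
Since $\dd_{\mathrm L}(\mu_\Sigma,\mu_\sigma)<2b_0\le\delta$, each of the intervals $[0,x+2\delta]$ and $(x'-2\delta,\infty)$ has $\mu_\Sigma$-mass at least $b_0$. For $N\ge4/b_0$ each of them therefore contains four of the $\sigma_i$, so that $\sigma_4-\sigma_{N-3}\ge\delta$. Hence \eqref{gap} holds for large $N$.

As soon as $C_0N^{-\alpha}\le\tau/2$, the function $f_{w_0}$ is supported in $\cR_\sigma\cap\{|w|\ge\tau/2\}$. For large $N$ this set lies in $\{N^{-1}\le|w|\le N\}$. Moreover, $\|\Delta f_{w_0}\|_{\Lone}=N^{2\alpha}\|\Delta f\|_{\Lone}$. Thus \eqref{mainest} follows from \eqref{strongest} with $\varphi=f_{w_0}$ and $s=N^\epsilon$. None of the thresholds for $N$ depends on $f$ or $w_0$.
\end{proof}

\section{Concentration of the log-determinant}\label{s.conc}

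In this section we reduce Theorem~\ref{key} to two moment bounds. By Lemma~\ref{variational}, $\ee^{2Z(w)}=|\det(X-w)|^2/\cD(w)$, and this ratio does not change when $\Sigma$ and $w$ are both divided by $|w|$. So in Sections~\ref{s.conc}--\ref{s.neg} and in Appendix~\ref{app.orth} we assume that
\begin{align}\label{normal}
|w|=1\,,\qquad\sigma_1\le N^2\,,\qquad\sigma_4-\sigma_{N-3}\ge N^{-2}\,.
\end{align}
We abbreviate $\cD\deq\cD(w)$ and $M\deq X-w$. Let $\bs y$ be uniform on the unit sphere of $\C^N$ and independent of $X$, and define
\begin{align}
J\deq\E_{\bs y}\|M\bs y\|^{-2N+3/2}\,.
\end{align}

\begin{lem}[Second moment]\label{second}
We have $\E|\det M|^2\lesssim\cD$ and $\E\|\adj M\|^2\lesssim\cD$.
\end{lem}

\begin{lem}[Negative moment]\label{negative}
We have $\E J\lesssim\cD^{-1}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{key}]
First, $M$ is almost surely invertible. Indeed, if $M\bs\xi=0$ for a unit vector $\bs\xi$, then $\|M\bs y\|^2\le\|M\|^2(1-|\bs\xi^*\bs y|^2)$. The variable $1-|\bs\xi^*\bs y|^2$ has density $(N-1)x^{N-2}$ on $[0,1]$, and $\int_0^1x^{-5/4}\dd x=\infty$. Hence $J=\infty$, which has probability zero by Lemma~\ref{negative}.

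As a real linear map of $\R^{2N}$, the matrix $M$ has determinant $|\det M|^2$. The change of variables \eqref{cov} and the bound $\|M\bs y\|\ge\|M^{-1}\|^{-1}$ give
\begin{align}\label{identity}
|\det M|^{-2}=\E_{\bs y}\|M\bs y\|^{-2N}\le\|M^{-1}\|^{3/2}J=|\det M|^{-3/2}\,\|\adj M\|^{3/2}J\,.
\end{align}
Thus $|\det M|^{-1/4}\le\|\adj M\|^{3/4}J^{1/2}$. By H\"older's inequality and the two lemmas,
\begin{align}\label{lower}
\E|\det M|^{-1/4}\le\big(\E\|\adj M\|^2\big)^{3/8}(\E J)^{1/2}\lesssim\cD^{-1/8}\,.
\end{align}
This says that $\E\,\ee^{-Z(w)/4}\lesssim1$. By Lemma~\ref{second} we also have $\E\,\ee^{Z(w)/4}\le(\E\,\ee^{2Z(w)})^{1/8}\lesssim1$. Adding the two bounds proves \eqref{keyest}.
\end{proof}

\begin{rem}
Since $\|M^{-1}\|=\|\adj M\|/|\det M|$, Lemma~\ref{second} and \eqref{lower} imply $\E\|M^{-1}\|^{1/8}\lesssim1$. For this model, a smallest singular value bound of the type proved in \cite{RV} is therefore a consequence of the argument.
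\end{rem}

\subsection{Outline of the remaining proofs}

Lemma~\ref{second} follows from an exact formula; see Section~\ref{s.second}. Lemma~\ref{negative} is tractable because $J$ involves the action of $X$ on one vector at a time. In the unitary case $X\bs y$ has a uniformly distributed direction, and the average over this direction is the integral of a Poisson kernel. A linear change of variables in the remaining average then produces the product in \eqref{defD}; see Section~\ref{s.neg}. In the orthogonal case we apply the same estimate twice, to the real and the imaginary part of $\bs y$; see Appendix~\ref{app.orth}.

The shift $3/2$ in the exponent of $J$ could be any number in $(1,2)$. It must be less than $2$ for \eqref{identity} to bound the determinant, and our estimate in the orthogonal case needs it to exceed $1$.

\section{Second moment}\label{s.second}

\begin{proof}[Proof of Lemma~\ref{second}]
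The matrix $W\deq U^*V$ is Haar distributed, and $M=U(\Sigma-wW)V^*$. Both $|\det M|$ and $\|\adj M\|$ depend only on singular values, so we may replace $M$ by $\Sigma-wW$. We claim that, for every deterministic $N\times N$ matrix $A$,
\begin{align}\label{FKformula}
\E|\det(A-wW)|^2=(N+1)\int_0^1\det(pA^*A+1-p)\,\dd p\,.
\end{align}
To see this, expand in minors,
\begin{align*}
\det(A-wW)=\sum_{|S|=|S'|}\pm\,w^{N-|S|}\det A_{S,S'}\det W_{S^c,S'^c}\,,
\end{align*}
where $S,S'\subset\{1,\ldots,N\}$. Distinct minors of $W$ are orthogonal in $\mathrm L^2$, because the law of $W$ is invariant under a sign change of one row or one column. The $k\times k$ minors in $k$ given rows have equidistributed moduli, and their squared moduli sum to one by the Cauchy--Binet formula. Hence each has second moment $\binom Nk^{-1}$. It follows that the left side of \eqref{FKformula} equals $\sum_k\binom Nk^{-1}e_k(A^*A)$, where $e_k(A^*A)=\sum_{|S|=|S'|=k}|\det A_{S,S'}|^2$ is the $k$th elementary symmetric function of the eigenvalues of $A^*A$. Inserting $\binom Nk^{-1}=(N+1)\int_0^1p^k(1-p)^{N-k}\dd p$ gives \eqref{FKformula}.

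Now let $\|A-\Sigma\|\le1/N$. By Young's inequality $A^*A\le(1+\frac1N)(\Sigma^2+\frac1N)$. With $p'\deq p/(1+\frac1N)$, we get
\begin{align*}
pA^*A+1-p\le\Big(1+\frac1N\Big)\Big(p\Sigma^2+1-p+\frac1N\Big)=\Big(1+\frac1N\Big)^2\big(p'\Sigma^2+1-p'\big)\,.
\end{align*}
So \eqref{FKformula} yields
\begin{align}\label{perturbed}
\E|\det(A-wW)|^2\le\ee^2(N+1)\,\cD\,.
\end{align}
Taking $A=\Sigma$ proves the first bound. The $(i,j)$ cofactor of $\Sigma-wW$ equals
\begin{align*}
N\big[\det(\Sigma+N^{-1}\bs e_i\bs e_j^*-wW)-\det(\Sigma-wW)\big]\,,
\end{align*}
where $\bs e_i$ are the coordinate vectors. Applying \eqref{perturbed} to both terms and summing over $i,j$ proves the second bound.
\end{proof}

\section{Negative moment}\label{s.neg}

Let $p_*$ be a maximizer in \eqref{defD}, and from now on fix $p\deq(1-\frac2N)p_*+\frac1N$ and $q\deq1-p$. Each factor in \eqref{defD} at $p$ is at least $1-\frac2N$ times its value at $p_*$, so
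\begin{align}\label{choicep}
p,q\ge\frac1N\,,\qquad\qquad\prod_{i=1}^N(p\sigma_i^2+q)\ge\Big(1-\frac2N\Big)^N\cD\ge\frac{\cD}{16}\,.
\end{align}

\subsection{An estimate for one vector}

\begin{lem}\label{onevector}
Let $4\le d\le2N$, and let $T$ be a real $d\times d$ matrix whose singular values $\kappa_1\ge\cdots\ge\kappa_d$ satisfy $\kappa_1\le N^2$ and $\kappa_2-\kappa_{d-1}\ge N^{-2}$. Let $\bs u,\bs v$ be independent and uniform on the unit sphere of $\R^d$. Then, for $a>0$ and $\bs b\in\R^d$ with $b\deq\|\bs b\|>0$,
\begin{align}\label{onevectorest}
\E\,\big\|\,a\|T\bs v\|\bs u-\bs b\,\big\|^{-d+1/4}\lesssim\max(a,b)^{1/4}\prod_{i=1}^d\big(pa^2\kappa_i^2+qb^2\big)^{-1/2}\,.
\end{align}
\end{lem}

\begin{proof}
We may assume that $T=\mathrm{diag}(\kappa_1,\ldots,\kappa_d)$. Set
\begin{align*}
\varrho\deq a\|T\bs v\|\,,\qquad K\deq pa^2T^2+qb^2\,,\qquad R\deq a^2T^2-b^2\,,\qquad\vartheta\deq1-\frac1{4d}\,.
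\end{align*}
Then $\bs v^\top R\bs v=\varrho^2-b^2$ and $\bs v^\top K\bs v=p\varrho^2+qb^2\le\max(\varrho,b)^2$. By the Poisson formula \eqref{poisson},
\begin{align*}
\E_{\bs u}\|\varrho\bs u-\bs b\|^{-d}\le\frac{(\bs v^\top K\bs v)^{1-d/2}}{|\bs v^\top R\bs v|}\,.
\end{align*}
Since $d\vartheta=d-1/4$, Jensen's inequality gives
\begin{align*}
\E_{\bs u}\|\varrho\bs u-\bs b\|^{-d+1/4}\le\|K\|^{1/8}\,(\bs v^\top K\bs v)^{-d/2}\Big(\frac{\bs v^\top K\bs v}{|\bs v^\top R\bs v|}\Big)^{\vartheta}=\|K\|^{1/8}\,h(K^{1/2}\bs v)\,,
\end{align*}
where $h(\bs x)\deq\|\bs x\|^{-d+2\vartheta}|\bs x^\top\Lambda\bs x|^{-\vartheta}$ and $\Lambda\deq K^{-1}R$. The function $h$ is homogeneous of degree $-d$. By \eqref{cov}, the left side of \eqref{onevectorest} is therefore at most
\begin{align*}
\|K\|^{1/8}(\det K)^{-1/2}\,\E|\bs v^\top\Lambda\bs v|^{-\vartheta}\,.
\end{align*}
As $\|K\|\le N^4\max(a,b)^2$, it remains to show that $\E|\bs v^\top\Lambda\bs v|^{-\vartheta}\lesssim1$.

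The matrix $\Lambda$ is diagonal, with $\Lambda_{ii}=(a^2\kappa_i^2-b^2)/(pa^2\kappa_i^2+qb^2)$. Let $\bar\kappa\deq(\kappa_2+\kappa_{d-1})/2$. If $b/a\le\bar\kappa$, then $\Lambda_{ii}\ge1-\bar\kappa/\kappa_2$ for $i=1,2$. Otherwise $-\Lambda_{ii}\ge1-\kappa_{d-1}/\bar\kappa$ for $i=d-1,d$. In either case two entries of $\Lambda$ have the same sign and modulus at least $N^{-4}/2$.

Let $\bs g$ be a standard Gaussian vector in $\R^d$. For $\ell,\ell'>0$ the variable $\ell g_1^2+\ell'g_2^2$ has a density bounded by $1/(2\sqrt{\ell\ell'})$. Indeed, the ellipse on which it is at most $x$ has area $\pi x/\sqrt{\ell\ell'}$, and the density of $(g_1,g_2)$ is at most $1/(2\pi)$. Adding independent terms preserves such a bound, so $\bs g^\top\Lambda\bs g$ has a density bounded by $N^4$. Hence
\begin{align*}
\E\|\bs g\|^{-2\vartheta}\;\E|\bs v^\top\Lambda\bs v|^{-\vartheta}=\E|\bs g^\top\Lambda\bs g|^{-\vartheta}\le1+N^4\int_{-1}^1|x|^{-\vartheta}\dd x=1+8dN^4\,.
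\end{align*}
Finally, $\E\|\bs g\|^{-2\vartheta}\ge d^{-\vartheta}\ge1/d$ by Jensen's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{negative} for the unitary group}

Fix a unit vector $\bs y\in\C^N$. Then $\bs v\deq V^*\bs y$ is uniform on the unit sphere of $\C^N\cong\R^{2N}$, and $X\bs y=\|\Sigma\bs v\|\bs u$ with $\bs u$ uniform on the same sphere and independent of $\bs v$. We apply Lemma~\ref{onevector} with $d=2N$, $T=\Sigma\oplus\Sigma$, $a=1$ and $\bs b=w\bs y$. Together with $\|M\bs y\|\le N^2+1$ and \eqref{choicep}, it gives
\begin{align*}
\E\|M\bs y\|^{-2N+3/2}\lesssim\E\|M\bs y\|^{-2N+1/4}\lesssim\prod_{i=1}^N(p\sigma_i^2+q)^{-1}\lesssim\cD^{-1}\,.
\end{align*}
Averaging over $\bs y$ completes the proof. \qed

\section{Proof of Lemma~\ref{variational}}\label{s.var}

Let $r\deq|w|$, and apply Theorem~\ref{subord} to $\mu_1=\mu_\Sigma^{\sym}$ and $\mu_2=\delta_r^{\sym}$. Both measures are symmetric, so uniqueness gives $\omega_j(z)=-\overline{\omega_j(-\bar z)}$. For $\eta>0$ we can thus write $\omega_1(\ii\eta)=\ii\xi$ and $\omega_2(\ii\eta)=\ii(\eta+c)$, where $\xi\ge\eta$ and $c=c(\eta)$ are real and smooth in $\eta$. Since $F_{\mu_2}(z)=z-r^2/z$, the second equation in \eqref{subeq} says that $c=r^2/\xi$. In particular $0<c\le r^2/\eta$. Passing to Stieltjes transforms in Theorem~\ref{subord}, we find
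\begin{align}\label{imaginary}
\int\frac{\eta}{x^2+\eta^2}\,\dd\mu_{\Sigma,r}(x)=\int\frac{\eta+c}{x^2+(\eta+c)^2}\,\dd\mu_\Sigma(x)=\frac{\xi}{r^2+\xi^2}=\frac{c}{r^2+c^2}\,.
\end{align}
For independent variables $\eta,c>0$, define
\begin{align*}
\Phi(\eta,c)\deq\int\log\frac{r^2\big(x^2+(\eta+c)^2\big)}{r^2+c^2}\,\dd\mu_\Sigma(x)\,.
\end{align*}
At $c=c(\eta)$, equation \eqref{imaginary} shows that $\partial_c\Phi=0$ and that $\partial_\eta\Phi$ is twice the left side of \eqref{imaginary}. Consequently,
\begin{align}\label{regularized}
\int\log(x^2+\eta^2)\,\dd\mu_{\Sigma,r}(x)=\Phi(\eta,c(\eta))\,,
\end{align}
because the two sides have the same derivative and both are $\log\eta^2+o(1)$ as $\eta\to\infty$.

The substitution $p=r^2/(r^2+c^2)$ maps $(0,\infty)$ diffeomorphically onto $(0,1)$ and turns $\Phi(\eta,c)$ into
\begin{align*}
\Psi_\eta(p)\deq\int\log\Big(px^2+\big(r\sqrt{1-p}+\eta\sqrt p\,\big)^2\Big)\dd\mu_\Sigma(x)\,.
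\end{align*}
Expanding the square shows that the argument of the logarithm is concave in $p\in[0,1]$. So $\Psi_\eta$ is concave, its critical point is a maximum, and \eqref{regularized} equals $\max_p\Psi_\eta(p)$.

With $\epsilon\deq(2r\eta+\eta^2)/r^2$, the square lies between $(1-p)r^2$ and $(1-p+\epsilon)r^2$. Therefore $\Psi_0(p)\le\Psi_\eta(p)\le\Psi_0(p/(1+\epsilon))+\log(1+\epsilon)$, and $\max_p\Psi_\eta(p)\to\max_p\Psi_0(p)=N^{-1}\log\cD(w)$ as $\eta\searrow0$. In the same limit the left side of \eqref{regularized} tends to $2L_\Sigma(w)$, by monotone convergence. \qed

\appendix

\section{Integrals over spheres}

We record three classical facts. In the first two, $\bs u$ is uniform on the unit sphere of $\R^d$.

\subsection{Linear change of variables}
If $h\ge0$ is measurable and positively homogeneous of degree $-d$, and $A$ is an invertible real matrix, then
\begin{align}\label{cov}
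\E\,h(A\bs u)=|\det A|^{-1}\,\E\,h(\bs u)\,.
\end{align}
Indeed, in polar coordinates the integral of $h(A\bs x)$ over $\{1\le\|A\bs x\|\le\ee\}$ is $\E\,h(A\bs u)$ times the area of the sphere. The substitution $\bs x\mapsto A^{-1}\bs x$ turns it into $|\det A|^{-1}$ times the same integral with $A=I$.

\subsection{Poisson formula}
The Poisson kernel of the unit ball has total mass one, that is, $\E\|\bs u-\bs x\|^{-d}=(1-\|\bs x\|^2)^{-1}$ for $\|\bs x\|<1$; see \cite[Chapter~1]{ABR}. By scaling, and since $\|\varrho\bs u-b\bs e\|=\|b\bs u-\varrho\bs e\|$ for unit vectors $\bs e$, we get
\begin{align}\label{poisson}
\E\|\varrho\bs u-\bs b\|^{-d}=\frac{\max(\varrho,b)^{2-d}}{|\varrho^2-b^2|}\,,\qquad b=\|\bs b\|\ne\varrho\,,\quad\varrho\ge0\,.
\end{align}

\subsection{Area spanned by a complex vector}
For a unit vector $\bs y\in\C^N$, let $t(\bs y)\deq(1-|\bs y^\top\bs y|^2)^{1/2}$. This is twice the area of the parallelogram spanned by the real and imaginary parts of $\bs y$, and it does not change when $\bs y$ is multiplied by a phase. If $\bs y$ is uniform on the sphere, then
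\begin{align}\label{area}
t(\bs y)\ \text{ has density }\ (N-1)t^{N-2}\ \text{ on }[0,1]\,.
\end{align}
Indeed, $t(\bs y)$ is distributed as $2s_1s_2/(s_1^2+s_2^2)$, where $s_1>s_2$ are the singular values of a real standard Gaussian $N\times2$ matrix. Their joint density is proportional to $(s_1s_2)^{N-2}(s_1^2-s_2^2)\ee^{-(s_1^2+s_2^2)/2}$; see \cite[Section~3.2]{Muirhead}. The polar angle $\theta\in(0,\pi/4)$ of $(s_1,s_2)$ thus has density proportional to $(\sin2\theta)^{N-2}\cos2\theta$, and $t=\sin2\theta$.

\section{The orthogonal group}\label{app.orth}

Here we prove Lemma~\ref{negative} for $U,V\in O(N)$, the only step at which the two groups are treated differently. We will show that, for every fixed unit vector $\bs y\in\C^N$ with $t\deq t(\bs y)>0$,
\begin{align}\label{orthclaim}
\E\|M\bs y\|^{-2N+3/2}\lesssim t^{-N+5/4}\,\cD^{-1}\,.
\end{align}
This suffices, since by \eqref{area} the average of $t^{-N+5/4}$ over $\bs y$ is $(N-1)\int_0^1t^{-3/4}\dd t=4(N-1)$. We expose the Haar matrices one vector at a time, a device that goes back to \cite{DS} and is also used in \cite{BES}.

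\medskip
\emph{Step 1: Real and imaginary parts.}
Write $\bs y=\bs y_1+\ii\bs y_2$ and $w\bs y=\bs b_1+\ii\bs b_2$ with real vectors, and let $b_k\deq\|\bs b_k\|$. After multiplying $\bs y$ by a phase we may assume that $(w\bs y)^\top(w\bs y)\ge0$. This means that $\bs b_1\perp\bs b_2$ and $b_1\ge b_2$, so $b_1\ge2^{-1/2}$. Choose orthonormal $\bs x_1,\bs x_2$ and $a_1,a_2>0$ with $\bs y_1=a_1\bs x_1$ and $\bs y_2\in a_2\bs x_2+\R\bs x_1$. Comparing areas, we have
\begin{align}\label{areas}
a_1a_2=b_1b_2=t/2\,.
\end{align}
Let $\bs z_k\deq X\bs y_k-\bs b_k$. Since $X$ is real, $\|M\bs y\|^2=\|\bs z_1\|^2+\|\bs z_2\|^2$, and hence
\begin{align}\label{amgm}
\|M\bs y\|^{2N-3/2}\ge\big(2\|\bs z_1\|\|\bs z_2\|\big)^{N-5/4}\|\bs z_1\|\,.
\end{align}
When applying Lemma~\ref{onevector} we will treat four factors separately. By \eqref{normal} and \eqref{choicep},
\begin{align}\label{special}
pa^2\sigma_i^2+qb^2\ge N^{-5}\max(a,b)^2\qquad\text{for }i\le4\,.
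\end{align}
The other factors are collected in $\Pi(a,b)\deq\prod_{i=5}^N(pa^2\sigma_i^2+qb^2)^{1/2}$.

\medskip
\emph{Step 2: The first vector.}
Let $\bs v_k\deq V^\top\bs x_k$. Almost surely $\Sigma\bs v_1\ne0$, and $\bs u\deq U\Sigma\bs v_1/\|\Sigma\bs v_1\|$ is uniform on the unit sphere of $\R^N$ and independent of $V$. We have $X\bs y_1=a_1\|\Sigma\bs v_1\|\bs u$. Lemma~\ref{onevector} with $d=N$ and $T=\Sigma$, followed by \eqref{special} and $b_1\ge2^{-1/2}$, gives
\begin{align}\label{firstvector}
\E\|\bs z_1\|^{-N+1/4}\lesssim\frac{\max(a_1,b_1)^{-15/4}}{\Pi(a_1,b_1)}\lesssim\frac{a_1^{-11/4}}{\Pi(a_1,b_1)}\,.
\end{align}

\medskip
\emph{Step 3: The second vector.}
Condition on $\bs v_1$ and $\bs u$. Let $P$ and $Q$ be the orthogonal projections onto $\bs u^\perp$ and $(\Sigma\bs v_1)^\perp$. Then $PU=UQ$ and $Q\Sigma\bs v_1=0$, so
\begin{align*}
PX\bs y_2=a_2\,UT\bs v_2\,,\qquad\text{where}\quad T\deq Q\Sigma:\ \bs v_1^\perp\to(\Sigma\bs v_1)^\perp\,.
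\end{align*}
Conditionally, $\bs v_2$ is uniform on the unit sphere of $\bs v_1^\perp$, and $U$ acts as an independent, uniformly distributed isometry from $(\Sigma\bs v_1)^\perp$ onto $\bs u^\perp$. Thus $PX\bs y_2$ is distributed as $a_2\|T\bs v_2\|\bs u'$, with $\bs u'$ uniform on the unit sphere of $\bs u^\perp$ and independent of $\bs v_2$.

Since $Q\Sigma\bs v_1=0$, the operator $TT^\top$ is the compression of $\Sigma^2$ to the hyperplane $(\Sigma\bs v_1)^\perp$. By Cauchy interlacing, the singular values of $T$ satisfy $\sigma_i\ge\kappa_i\ge\sigma_{i+1}$. In particular $\kappa_2-\kappa_{N-2}\ge\sigma_3-\sigma_{N-2}\ge N^{-2}$, and Lemma~\ref{onevector} applies with $d=N-1$, $a=a_2$ and $\bs b=P\bs b_2$.

Put $u_k\deq\bs u^\top\bs b_k/b_k$ and $b_2'\deq\|P\bs b_2\|=b_2(1-u_2^2)^{1/2}$, which is almost surely positive. Using $\|\bs z_2\|\ge\|P\bs z_2\|$, then $\kappa_i\ge\sigma_{i+1}$, and then \eqref{special} for $i=2,3,4$, we obtain
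\begin{align}\label{secondvector}
\E\big[\|\bs z_2\|^{-N+5/4}\,\big|\,\bs v_1,\bs u\big]\lesssim\frac{\max(a_2,b_2')^{-11/4}}{\Pi(a_2,b_2')}\le\frac{a_2^{-11/4}}{\Pi(a_2,b_2)}\,(1-u_2^2)^{-(N-4)/2}\,.
\end{align}

\medskip
\emph{Step 4: Conclusion.}
The norm $\|\bs z_1\|$ is a function of $\bs v_1$ and $u_1$ only. Because $\bs b_1\perp\bs b_2$, conditionally on these two variables we have $u_2=(1-u_1^2)^{1/2}\zeta$, where $\zeta$ is a coordinate of a uniform unit vector in $\R^{N-1}$. The density of $\zeta$ on $[-1,1]$ is $c_N(1-\zeta^2)^{(N-4)/2}$ with $c_N\le N$. Since $u_2^2\le\zeta^2$, the last factor in \eqref{secondvector} has conditional expectation at most $2N$. Combining this with \eqref{firstvector}, we get
\begin{align}\label{joint}
\E\big[\|\bs z_1\|^{-N+1/4}\|\bs z_2\|^{-N+5/4}\big]\lesssim\frac{(a_1a_2)^{-11/4}}{\Pi(a_1,b_1)\,\Pi(a_2,b_2)}\,.
\end{align}
The Cauchy--Schwarz inequality in each factor, \eqref{areas} and \eqref{choicep} yield
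\begin{align*}
\Pi(a_1,b_1)\,\Pi(a_2,b_2)\ge\prod_{i=5}^N\big(pa_1a_2\sigma_i^2+qb_1b_2\big)=\Big(\frac t2\Big)^{N-4}\prod_{i=5}^N(p\sigma_i^2+q)\gtrsim\Big(\frac t2\Big)^{N-4}\cD\,,
\end{align*}
where we used that each of the four missing factors is at most $N^4$. So \eqref{joint} is $\lesssim(t/2)^{-N+5/4}\cD^{-1}$. The power of $2$ cancels exactly against the one in \eqref{amgm}, and \eqref{orthclaim} follows. \qed

\begin{thebibliography}{99}

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey: \emph{Harmonic Function Theory}, 2nd ed., Springer, 2001.

\bibitem{BES} Z. Bao, L. Erd\H{o}s, K. Schnelli: \emph{Local single ring theorem on optimal scale}, Ann. Probab. \textbf{47}, 1270--1334 (2019).

\bibitem{BB} S. Belinschi, H. Bercovici: \emph{A new approach to subordination results in free probability}, J. Anal. Math. \textbf{101}, 357--365 (2007).

\bibitem{BG} F. Benaych-Georges: \emph{Local single ring theorem}, Ann. Probab. \textbf{45}, 3850--3885 (2017).

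\bibitem{CG} G. P. Chistyakov, F. G\"otze: \emph{The arithmetic of distributions in free probability theory}, Cent. Eur. J. Math. \textbf{9}, 997--1050 (2011).

\bibitem{DS} P. Diaconis, M. Shahshahani: \emph{The subgroup algorithm for generating uniform random variables}, Probab. Engrg. Inform. Sci. \textbf{1}, 15--32 (1987).

\bibitem{EKY} L. Erd\H{o}s, A. Knowles, H.-T. Yau: \emph{Averaging fluctuations in resolvents of random band matrices}, Ann. Henri Poincar\'e \textbf{14}, 1837--1926 (2013).

\bibitem{FZ} J. Feinberg, A. Zee: \emph{Non-Gaussian non-Hermitian random matrix theory: phase transition and addition formalism}, Nuclear Phys. B \textbf{501}, 643--669 (1997).

\bibitem{FK} Y. V. Fyodorov, B. A. Khoruzhenko: \emph{On absolute moments of characteristic polynomials of a certain class of complex random matrices}, Comm. Math. Phys. \textbf{273}, 561--599 (2007).

\bibitem{Girko} V. L. Girko: \emph{The circular law}, Teor. Veroyatnost. i Primenen. \textbf{29}, 669--679 (1984).

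\bibitem{GKZ} A. Guionnet, M. Krishnapur, O. Zeitouni: \emph{The single ring theorem}, Ann. of Math. (2) \textbf{174}, 1189--1217 (2011).

\bibitem{HL} U. Haagerup, F. Larsen: \emph{Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal. \textbf{176}, 331--367 (2000).

\bibitem{HS} U. Haagerup, H. Schultz: \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. \textbf{100}, 209--263 (2007).

\bibitem{HanSong} Y. Han, Z. Song: \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.

\bibitem{HZ} C.-W. Ho, P. Zhong: \emph{Deformed single ring theorems}, arXiv:2210.11147.

\bibitem{Muirhead} R. J. Muirhead: \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{Offord} A. C. Offord: \emph{The distribution of zeros of power series whose coefficients are independent random variables}, Indian J. Math. \textbf{9}, 175--196 (1967).

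\bibitem{RV} M. Rudelson, R. Vershynin: \emph{Invertibility of random matrices: unitary and orthogonal perturbations}, J. Amer. Math. Soc. \textbf{27}, 293--338 (2014).

\bibitem{Sodin} M. Sodin: \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. \textbf{7}, 371--381 (2000).

\bibitem{TV} T. Tao, V. Vu: \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. \textbf{43}, 782--874 (2015).

\end{thebibliography}

\end{document}
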